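\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[A short proof that $U(W_+)$ and $U(W)$ are not noetherian]
{A short proof that the enveloping algebra\\ of the Witt algebra is not noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sierra and Walton showed that the universal enveloping algebras of the Witt
algebra and of its positive part are neither left nor right noetherian. We prove
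this in a few lines from the definitions. The proof exhibits a module on which
the elements $e_1e_{n-1}-e_2e_{n-2}-e_n$, for $n\geq 4$, act as operators of rank
one with linearly independent images.

The same method applies to every infinite dimensional Lie algebra of rational
vector fields on a curve, or of formal vector fields in one variable.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Throughout, $\kk$ is a field of characteristic $0$, all vector spaces and Lie
algebras are over $\kk$, and $U(L)$ is the universal enveloping algebra of a Lie
algebra $L$. If $L$ is finite dimensional, then $U(L)$ is noetherian. The
background to this note is the expected converse.

\begin{conjecture}[{\cite[Conjecture~0.1]{SW14}}]\label{conj:main}
No infinite dimensional Lie algebra has a noetherian enveloping algebra.
\end{conjecture}

The standard test cases are the following two Lie algebras.

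\begin{definition}[$W$, $W_+$]\label{def:W}
The \emph{Witt algebra} $W$ has basis $\{e_n\}_{n\in\ZZ}$ and bracket
$[e_n,e_m]=(m-n)e_{n+m}$. The \emph{positive Witt algebra} $W_+$ is the
subalgebra spanned by $\{e_n\}_{n\geq 1}$.
\end{definition}

Dean and Small asked in 1990 whether $U(W)$ is noetherian. Sierra and Walton
settled the question with the theorem below, and our purpose is to give it a
simpler proof.

\begin{theorem}[{\cite[Theorem~0.5]{SW14}}]\label{thm:main}
The algebras $U(W_+)$ and $U(W)$ are neither left nor right noetherian. In
particular, $W_+$ and $W$ satisfy Conjecture~\ref{conj:main}.
\end{theorem}

The original proof maps $U(W_+)$ to a skew polynomial ring over the function
field of a quadric cone, and studies the image by means of sheaf cohomology on a
non-reduced curve. Sierra and Walton later found an elementary proof
\cite[Theorems~3.3 and~3.12]{SW16}, which is the simplest earlier proof that we
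know and the closest to ours. They map $U(W_+)$ to a Zhang twist of $\kk[x,y,z]$
and show that $e_1e_3-e_2^2-e_4$ is sent to a normal element. They then compute,
by a double induction, the two-sided ideal that this element generates in the
image of $U(W_+)$, and use the grading to see that this ideal is not finitely
generated on either side. Pham and Timmins \cite[Theorem~1.4]{PT25} have since
obtained results of this kind for the kernels of a whole family of homomorphisms.

Our proof needs no auxiliary ring and no description of any ideal. It rests on
one observation: a \emph{right} ideal $I$ can be measured by the subspace $IM$ of
a \emph{left} module $M$. We write down a module $M$ and elements
$g_4,g_5,\dots$ for which the subspaces $g_nM$ are independent lines. The right
ideals generated by $g_4,\dots,g_n$ must then increase strictly with $n$. The
argument treats $W_+$ and $W$ together, and does not use even the
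Poincar\'e--Birkhoff--Witt theorem.

We have not seen this argument elsewhere, but its ingredients are known. The
element $g_4$ is the element $e_1e_3-e_2^2-e_4$ of \cite{SW16}, and all of the
$g_n$ lie in the ideal of $U(W_+)$ that is shown there not to be finitely
generated on either side. So the choice of where to look is due to Sierra and
Walton. Quadratic elements that annihilate tensor density modules are also
studied in \cite{CM07,BF16}. The module $M$ is the extension defined by the
classical divergence cocycle; see Remark~\ref{rem:origin}.

Written without a basis, the same argument gives more.

\begin{proposition}\label{prop:fields}
Let $K\supseteq\kk$ be a field, and let $\del$ be a derivation of $K$ with kernel
$\kk$. If $L$ is an infinite dimensional Lie subalgebra of $K\del$, then $U(L)$
is neither left nor right noetherian.
\end{proposition}

Section~\ref{PRELIM} introduces $M$ and the $g_n$, and Section~\ref{PROOF}
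deduces Theorem~\ref{thm:main}. Section~\ref{CONSEQ}, which is not needed for the
theorem, proves Proposition~\ref{prop:fields} and compares it with earlier work.


\section{Preliminaries}\label{PRELIM}

This section contains the two calculations on which the proof depends.

\begin{notation}[$M$, $u$, $v_j$]\label{not:M}
Let $M$ be the vector space with basis $\{u\}\cup\{v_j\}_{j\in\ZZ}$. For
$n\in\ZZ$, let $e_n$ act linearly on $M$ by
\[
e_nv_j=j\,v_{n+j},\qquad e_nu=n\,v_n.
\]
\end{notation}

Applying these rules twice gives
\begin{equation}\label{eq:twice}
e_ne_mv_j=j(j+m)\,v_{n+m+j},\qquad e_ne_mu=m^2\,v_{n+m}.
\end{equation}

\begin{lemma}\label{lem:module}
This action makes $M$ a $W$-module, and hence a $W_+$-module.
\end{lemma}

\begin{proof}
By \eqref{eq:twice},
\begin{align*}
(e_ne_m-e_me_n)v_j&=(m-n)j\,v_{n+m+j}=(m-n)e_{n+m}v_j,\\
(e_ne_m-e_me_n)u&=(m^2-n^2)\,v_{n+m}=(m-n)e_{n+m}u.\qedhere
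\end{align*}
\end{proof}

\begin{notation}[$U$, $g_n$]\label{not:g}
Let $U$ be either $U(W_+)$ or $U(W)$, so that $M$ is a left $U$-module. For
$n\geq 4$, let
\[
g_n=e_1e_{n-1}-e_2e_{n-2}-e_n\in U.
\]
\end{notation}

\begin{lemma}\label{lem:rankone}
For all $n\geq 4$, we have $g_nM=\kk v_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:twice},
\begin{align*}
g_nv_j&=j\bigl((j+n-1)-(j+n-2)-1\bigr)v_{n+j}=0,\\
g_nu&=\bigl((n-1)^2-(n-2)^2-n\bigr)v_n=(n-3)v_n,
\end{align*}
and $n-3\neq 0$ in $\kk$.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}\label{PROOF}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq 4$, let $I_n$ be the right ideal $g_4U+\dots+g_nU$ of $U$. Since
$UM=M$, Lemma~\ref{lem:rankone} gives
\[
I_nM=g_4M+\dots+g_nM=\kk v_4\oplus\dots\oplus\kk v_n.
\]
These subspaces are distinct, so $I_4\subsetneq I_5\subsetneq I_6\subsetneq\cdots$
and $U$ is not right noetherian.

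For any Lie algebra $L$, the map $x\mapsto -x$ on $L$ extends, by the universal
property, to an anti-homomorphism $U(L)\to U(L)$ whose square is the identity.
Thus $U\cong U^{\mathrm{op}}$, and $U$ is not left noetherian either.
\end{proof}

The proof is now complete. The following remark only explains where $M$ comes
from.

\begin{remark}\label{rem:origin}
Put $\del=x\frac{d}{dx}$, $e_n=x^n\del$ and $v_j=x^j$. Then the $v_j$ span the
natural $W$-module $\kk[x,x^{-1}]$, and a vector field $a\del$ sends $u$ to its
divergence $\del(a)$ with respect to the form $dx/x$. The quotient $M/\kk v_0$ is
one of the exceptional modules of the intermediate series in \cite{KS85}.

Alternatively, take the tensor density action $e_nx^j=(j+\epsilon n)x^{n+j}$,
with coefficients in $\kk[\epsilon]/(\epsilon^2)$. Then $M$ is the submodule
spanned by $u=1$ and the $v_j=\epsilon x^j$. The idea of using a first-order
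thickening is already present in \cite{SW14}, where it takes the form of the
non-reduced curve.
\end{remark}


\section{Further consequences}\label{CONSEQ}

In this section we prove Proposition~\ref{prop:fields}. The role of the $g_n$
passes to values of the standard polynomial of degree three. Evaluating standard
polynomials on vector fields is a classical device; see, for example,
\cite{Raz94,Dzh04}.

\begin{notation}[$a'$, {$[a,b]$}, $D_{ij}$, $\Wr$]
Let $K$ and $\del$ be as in Proposition~\ref{prop:fields}. For $a,b\in K$, write
$a'=\del(a)$ and $[a,b]=ab'-a'b$, so that $[a\del,b\del]=[a,b]\del$. Given
$a,b,c\in K$, let
\[
D_{ij}=\det\begin{pmatrix}
a&b&c\\ a^{(i)}&b^{(i)}&c^{(i)}\\ a^{(j)}&b^{(j)}&c^{(j)}
\end{pmatrix}
=\sum_{\mathrm{cyc}}a\bigl(b^{(i)}c^{(j)}-b^{(j)}c^{(i)}\bigr),
\]
where the sum is over the cyclic permutations of $(a,b,c)$. Thus $D_{0j}=0$ for
all $j$, and $D_{12}$ is the Wronskian $\Wr(a,b,c)$.
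\end{notation}

We use one textbook fact: elements of a differential field have zero Wronskian
if and only if they are linearly dependent over the field of constants
\cite[Lemma~1.12]{vdPS03}.

\begin{proof}[Proof of Proposition~\ref{prop:fields}]
Let $K\del$ act on $N=K\oplus\kk u$ by $(a\del)h=ah'$ for $h\in K$, and
$(a\del)u=a'$. Then
\begin{equation}\label{eq:twiceK}
(a\del)(b\del)h=ab\,h''+ab'\,h',\qquad (a\del)(b\del)u=ab''.
\end{equation}
We also have
\begin{equation}\label{eq:derivs}
[a,b]'=ab''-a''b,\qquad [a,b]''=(ab'''-a'''b)+(a'b''-a''b').
\end{equation}
So the commutator of the operators $a\del$ and $b\del$ sends $h$ to $[a,b]h'$ and
$u$ to $[a,b]'$. That is, $N$ is a $K\del$-module, and hence a left
$U(L)$-module.

For $a\del,b\del,c\del\in L$, let
$g(a,b,c)=\sum_{\mathrm{cyc}}(a\del)([b,c]\del)\in U(L)$. By \eqref{eq:twiceK}
and \eqref{eq:derivs},
\[
g(a,b,c)\,h=D_{01}h''+D_{02}h'=0,\qquad
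g(a,b,c)\,u=D_{03}+D_{12}=\Wr(a,b,c).
\]
Therefore $g(a,b,c)N=\kk\Wr(a,b,c)$.

Choose linearly independent elements $a\del,b\del,c_1\del,c_2\del,\dots$ of $L$.
The $\kk$-linear map $c\mapsto\Wr(a,b,c)$ on $K$ has kernel $\kk a+\kk b$, so the
elements $\Wr(a,b,c_i)$ are linearly independent. If $J_n$ is the right ideal of
$U(L)$ generated by $g(a,b,c_1),\dots,g(a,b,c_n)$, it follows that
$\dim_\kk J_nN=n$. Hence $J_1\subsetneq J_2\subsetneq\cdots$, and $U(L)$ is not
right noetherian. Since $U(L)\cong U(L)^{\mathrm{op}}$, it is not left
noetherian.
\end{proof}

\begin{remark}
Suppose that $\kk$ is algebraically closed and that $K$ is the function field of
an irreducible curve. Any nonzero $\kk$-derivation $\del$ of $K$ has kernel
$\kk$, and $K\del$ is the Lie algebra of rational vector fields on the curve.
Proposition~\ref{prop:fields} thus recovers Buzaglo's theorem on
Krichever--Novikov algebras \cite[Theorem~3.3]{Buz23}. It also recovers the
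corresponding results for infinite dimensional subalgebras of these algebras,
due to Bell and Buzaglo for the affine line \cite[Corollary~4.2]{BB25} and to
Buzaglo and Ingalls in general \cite[Corollary~3.8]{BI26}. Those results were
deduced from structure theorems for the subalgebras, which are not needed here.
The proposition applies equally to all infinite dimensional subalgebras of
$\kk((x))\frac{d}{dx}$.
\end{remark}


\end{document}
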